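\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Nm}{\mathfrak{N}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title[The hybrid product of a quadratic field]{A short proof of Heap's second moment theorem for the hybrid product of a quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heap's asymptotic formula for the mean square of the product over zeros in the hybrid model for the Dedekind zeta function of a quadratic field. It covers the whole range $X\ll(\log T)^{2-\epsilon}$ and uses no twisted moment formula. The product over primes is built into an approximation to the zeta function, so that it cancels from the main term. H\"older's inequality reduces the remainder to a crude upper bound, which we derive directly from Weil's estimate for Kloosterman sums. We also prove the hybrid formula and evaluate the moments of the product over primes.
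\end{abstract}
\maketitle

\section{Introduction and statement of results}

Fix a number field $\K$ of degree $\nu$, and let $c_\K$ be the residue of its zeta function $\zeta_\K(s)$ at $s=1$. This note concerns mean squares on the critical line, for which we write
\[
\|F\|^2=\frac1T\int_T^{2T}\left|F\left(\tfrac12+it\right)\right|^2dt .
\]
For quadratic fields, $\|\zeta_\K\|^2$ was evaluated by Motohashi \cite{mot}. Heap \cite{heap} conjectured the higher moments for every Galois extension. He used the method by which Gonek, Hughes and Keating \cite{ghk} recovered the Keating--Snaith conjecture \cite{ks}, in which the zeta function is separated into a product over primes and a product over zeros.

To define these, write $\log\zeta_\K(s)=\sum_n\lambda(n)n^{-s}$, so that $\lambda(n)=\sum_{\Nm(\pp)^m=n}1/m$. Thus $\lambda$ is supported on prime powers and $0\le\lambda(p^j)\le\nu/j$. For $X\ge2$ let $u\ge0$ be a smooth function of mass $1$ supported in $[e^{1-1/X},e]$, and put
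\[
U(z)=\int_0^\infty u(x)E_1(z\log x)\,dx,\qquad E_1(z)=\int_z^{z+\infty}\frac{e^{-w}}{w}\,dw .
\]
The two products are
\[
P(s)=\exp\Big(\sum_{n\le X}\frac{\lambda(n)}{n^s}\Big),\qquad
Z(s)=\exp\Big(-\sum_\rho U\big((s-\rho)\log X\big)\Big),
\]
where $\rho$ runs over the non-trivial zeros of $\zeta_\K$. In \cite{heap} they are called $P_\K(s,X)$ and $Z_\K(s,X)$. In section \ref{sec:hybrid} we prove the following form of \cite[Theorem 1]{heap}.

\begin{thm}\label{thm:hybrid}
Let $X_0=X^{1-1/X}$, so that $X_0\asymp X$. For $s=\sigma+it$ with $\sigma\ge0$ and $|t|\ge2$,
\[
\zeta_\K(s)=P(s)Z(s)\exp\bigg(O\Big(X_0^{-\sigma}\Big(\log X+\frac{X}{|t|\log X}\Big)\Big)\bigg),
\]
where the implied constant depends only on $\K$.
\end{thm}

When $X$ is small, the powers of $P$ are close to short Dirichlet polynomials. We show this in section \ref{sec:primes}, and their mean squares follow in a few lines.

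\begin{thm}\label{thm:P}
Let $\K$ be Galois and fix $k,\epsilon>0$. If $X,T\to\infty$ with $X\ll(\log T)^{2-\epsilon}$, then $\|P^k\|^2\sim a(k)(c_\K e^\gamma\log X)^{\nu k^2}$, where
\[
a(k)=\prod_\pp\Big(1-\frac1{\Nm(\pp)}\Big)^{\nu k^2}
\bigg(\sum_{m\ge0}\binom{m+g_\pp k-1}{m}^2\frac1{\Nm(\pp)^m}\bigg)^{1/g_\pp}
\]
and $g_\pp$ is the number of conjugates of $\pp$.
\end{thm}

This is \cite[Theorem 2]{heap} with $c=1/2$. (The argument there applies to the lines $\sigma\ge c$, so this is the case it gives on the critical line.) The main theorem, and our real subject, is the corresponding result for $Z$, which is \cite[Theorem 3]{heap}.

\begin{thm}\label{thm:Z}
Let $\K$ be a quadratic field of discriminant $d_\K$, put $q=|d_\K|$, and fix $\epsilon>0$. If $X,T\to\infty$ with $X\ll(\log T)^{2-\epsilon}$, then
\[
\frac1T\int_T^{2T}\left|Z\left(\tfrac12+it\right)\right|^2dt\sim\frac{\log T\cdot\log qT}{(e^\gamma\log X)^2}.
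\]
\end{thm}

Heap's proof starts from his six-term asymptotic formula for the twisted second moment of $\zeta_\K$. That formula occupies a separate paper \cite{twist}, modelled on work of Hughes and Young \cite{hy}. One must then send four shifts to zero, insert the coefficients of $P^{-1}$, evaluate the resulting sums at split, inert and ramified primes, and estimate the secondary terms. The results for the Riemann zeta function in \cite{ghk,split} also rest on twisted moment formulae, and Sahay \cite{sahay} describes the same route for a product of two Dirichlet $L$-functions. We know of no other proof of Theorem \ref{thm:Z}.

In section \ref{sec:Z} we avoid both the formula and the calculations that follow it. Let $G$ be the Dirichlet series of $\zeta_\K/P$, cut off a little before $T$, and let $\varkappa$ be the factor in the functional equation. On the critical line define $R$ by
\begin{equation}\label{eq:R}
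\zeta_\K=PG+\varkappa\,\overline{PG}+R .
\end{equation}
After division by $P$, each of the first two terms has modulus $|G|$. The main term is therefore $2\|G\|^2$, and Mertens' theorem evaluates it. Without the weight $P^{-1}$, the Montgomery--Vaughan theorem shows that $R$ is smaller than the main term by a power of $\log T$. To restore the weight by H\"older's inequality, it is enough to know that $\|RP^{-k}\|\ll_k(\log T)^C$ with $C$ independent of $k$. This is the only place where off-diagonal terms matter, and any value of $C$ will do.

Several ingredients are borrowed. Sections \ref{sec:hybrid} and \ref{sec:primes} are condensed versions of arguments in \cite{bh,ghk,heap,split}. The treatment of the approximate functional equation in Proposition \ref{prop:R} is Ramachandra's \cite{ram}. Shortening the main sum and bounding the rest in mean square is a device used by Soundararajan \cite{sound}; it has been applied to hybrid products in the conductor aspect, for much smaller $X$, in \cite{bk,yia}. Interpolation between moments twisted by powers of an Euler product appears in \cite{hrs}. The passage to Kloosterman sums in Lemma \ref{lem:off} is the classical one of Estermann \cite{est}, and Iwaniec \cite{iw} used Weil's estimate to bound twisted fourth moments. What we add is the combination of \eqref{eq:R} with interpolation in the power of $P$.

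\section{The hybrid formula}\label{sec:hybrid}

Here we prove Theorem \ref{thm:hybrid}. The function $e^{-U(z)}$ is entire, so by continuity we may assume that $t$ is not the ordinate of a zero. Write $\xi=X^{\log x}$, which lies in $[X_0,X]$ on the support of $u$, and set
\[
\phi(z)=\int u(x)\xi^z\,dx,\qquad
v(n)=\frac1{2\pi i}\int_{(2)}\frac{\phi(z)}{n^z}\frac{dz}z=\int_{\xi>n}u(x)\,dx .
\]
Partial integration gives $\phi(z)\ll_{u,X}(1+|z|)^{-2}$ for $\Re z\le2$. Integrate $-(\zeta_\K'/\zeta_\K)(s+z)\phi(z)/z$ along $\Re z=2$ and move the contour to the left, using the usual expanding rectangles on which the logarithmic derivative is $O(\log^2|z|)$. This gives
\[
\sum_n\frac{\lambda(n)v(n)\log n}{n^s}=-\frac{\zeta_\K'}{\zeta_\K}(s)+\sum_\varrho m_\varrho\frac{\phi(\varrho-s)}{s-\varrho},
\]
where $\varrho$ runs over all zeros and poles and $m_\varrho$ is the order of $\zeta_\K$ at $\varrho$. Since $\sum|m_\varrho||s-\varrho|^{-2}$ converges, we may integrate term by term from $s$ to $s+\infty$ to get
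\[
\sum_n\frac{\lambda(n)v(n)}{n^s}=\log\zeta_\K(s)+\sum_\varrho m_\varrho\,U\big((s-\varrho)\log X\big).
\]

The pole and the trivial zeros lie at integers $\varrho\le1$ and have bounded order. As $|E_1(z)|\le e^{-\Re z}/|\Im z|$, together they contribute $O(XX_0^{-\sigma}/(|t|\log X))$. Also $v(n)=1$ for $n\le X_0$, $v(n)=0$ for $n\ge X$, and $X-X_0\le\log X$. Hence the left side is $\log P(s)+O(X_0^{-\sigma}\log X)$, and the theorem follows.

\section{Moments of the product over primes}\label{sec:primes}

From now on $X,T\to\infty$ with $X\ll(\log T)^{2-\epsilon}$, where we may suppose $\epsilon<1$. Implied constants may depend on $\K$, $\epsilon$, $k$ and the constant in this hypothesis. Put
\[
\LL=\log T,\qquad\delta=\epsilon/4,\qquad Y=\exp(\LL^{1-\delta}).
\]
Then $\sqrt X\ll\LL^{1-2\delta}$, so that $e^{O(\sqrt X)}=Y^{o(1)}$, while $Y=T^{o(1)}$. We shall use the mean value theorem of Montgomery and Vaughan \cite{mv},
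\begin{equation}\label{eq:MV}
\Big\|\sum_na_nn^{-it}\Big\|^2=\sum_n|a_n|^2\big(1+O(n/T)\big),
\end{equation}
and Mertens' theorem for number fields \cite{rosen},
\begin{equation}\label{eq:mertens}
P(1)\sim\prod_{\Nm(\pp)\le X}\big(1-\Nm(\pp)^{-1}\big)^{-1}\sim c_\K e^\gamma\log X .
\end{equation}

For real $k$ write $P(s)^k=\sum\beta_k(n)n^{-s}$ and $\zeta_\K(s)^k=\sum r_k(n)n^{-s}$. These coefficients are multiplicative and agree for $n\le X$. Since $\lambda\ge0$, expanding the exponential shows that $|\beta_j|\le\beta_k\le r_k\le d_{\nu k}$ whenever $|j|\le k$, where $d_{\nu k}$ is the generalised divisor function. Let
\[
M_k(s)=\sum_{n\le Y}\beta_k(n)n^{-s}.
\]

\begin{lem}\label{lem:trunc}
For fixed real $k$ we have
\[
\sum_n\frac{|\beta_k(n)|}{\sqrt n}\le e^{O(\sqrt X)},\qquad\sum_{n>Y}\frac{|\beta_k(n)|}{\sqrt n}\ll\frac1\LL,
\]
and $M_k=(1+o(1))P^k$ uniformly on the critical line.
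\end{lem}

\begin{proof}
With $\theta=1/\log X$,
\[
\sum_n\frac{|\beta_k(n)|}{n^{1/2-\theta}}\le\exp\Big(e|k|\sum_{n\le X}\frac{\lambda(n)}{\sqrt n}\Big)=e^{O(\sqrt X)}.
\]
The tail is therefore at most $Y^{-\theta}e^{O(\sqrt X)}$, while $|P^{-k}|\le e^{O(\sqrt X)}$ on the critical line. The claims follow, because $\theta\log Y\gg\LL^{1-\delta}/\log\LL$ is of larger order than both $\sqrt X$ and $\log\LL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
By Lemma \ref{lem:trunc} and \eqref{eq:MV},
\[
\|P^k\|^2\sim\|M_k\|^2\sim\sum_n\frac{\beta_k(n)^2}n=\prod_{p\le X}\sum_{j\ge0}\frac{\beta_k(p^j)^2}{p^j}\sim\prod_{p\le X}\sum_{j\ge0}\frac{r_k(p^j)^2}{p^j}.
\]
The last step changes only terms with $j\ge2$ and $p^j>X$, whose total is $o(1)$. If $\pp\mid p$, the Euler factor of $\zeta_\K^k$ at $p$ is $(1-\Nm(\pp)^{-s})^{-g_\pp k}$. So the last sum over $j$ is the sum over $m$ in $a(k)$, and we share it equally among the $g_\pp$ primes above $p$. Prime ideals with $p\le X<\Nm(\pp)$ have degree at least $2$ and contribute a factor $1+o(1)$. The product $a(k)$ converges absolutely, since $g_\pp=\nu$ for unramified primes of degree $1$. Now apply \eqref{eq:mertens}.
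\end{proof}

\section{The mean square of $Z$ for quadratic fields}\label{sec:Z}

Let $\K$ be quadratic, so that $\zeta_\K(s)=\zeta(s)L(s,\chi)$ with $\chi$ a real primitive character modulo $q$. The coefficients $r=r_1=1*\chi$ satisfy $0\le r(n)\le d(n)$ and, by \cite{cn},
\begin{equation}\label{eq:r2}
\sum_{n\le x}r(n)^2\ll x\log2x .
\end{equation}
Unless we indicate otherwise, functions are evaluated at $s=\frac12+it$ with $T\le t\le2T$.

\subsection{The setup}

Let $F(s)=\sum a_F(n)n^{-s}$ be one of $\zeta(s)$, $L(s,\chi)$ and $\zeta_\K(s)$. Denote its degree by $\nu_F$ and its gamma factor, including the conductor, by $\Gamma_F$. The approximate functional equation \cite[Theorem 5.3]{ik} states that
\begin{equation}\label{eq:afe}
F=S_F+\varkappa_F\overline{S_F}+O(1/T),\qquad
S_F(s)=\frac1{2\pi i}\int_{(1)}\sum_n\frac{a_F(n)}{n^{s+z}}\Psi_F(z)\,dz,
\end{equation}
where
\[
\varkappa_F=\frac{\Gamma_F(1-s)}{\Gamma_F(s)},\qquad\Psi_F(z)=\frac{\Gamma_F(s+z)}{\Gamma_F(s)}\frac{e^{z^2}}z .
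\]
Here $|\varkappa_F|=1$. In any fixed strip $-1/4\le\Re z\le C$, the only pole of $\Psi_F$ is at $0$, with residue $1$, and Stirling's formula gives
\begin{equation}\label{eq:Psi}
\Psi_F(z)\ll T^{\nu_F\Re z/2}\,e^{-(\Im z)^2/2}/|z| .
\end{equation}
For $F=\zeta_\K$ we omit the subscripts. In that case Stirling's formula also gives, for a constant $c_0$ of modulus $1$,
\begin{equation}\label{eq:kappa}
\overline\varkappa=c_0\Big(\frac{t\sqrt q}{2\pi e}\Big)^{2it}+O(1/T).
\end{equation}

Define a multiplicative function $\alpha$ by
\[
\sum_n\frac{\alpha(n)}{n^z}=\frac{\zeta_\K(z)}{P(z)}=\exp\Big(\sum_{n>X}\frac{\lambda(n)}{n^z}\Big)\qquad(\Re z>1).
\]
Then $0\le\alpha\le r$ and $\alpha*\beta_1=r$. Moreover $\alpha(n)=0$ for $1<n\le X$, and $\alpha(p)=\lambda(p)=r(p)$ for $p>X$. Put
\[
G_x(s)=\sum_{n\le x}\frac{\alpha(n)}{n^s},\qquad G=G_{T/Y},\qquad H=PG+\varkappa\,\overline{PG},\qquad R=\zeta_\K-H .
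\]

\begin{prop}\label{prop:main}
We have $\|H/P\|^2\sim\Delta$, where $\Delta=\LL^2/(e^\gamma\log X)^2$.
\end{prop}

\begin{prop}\label{prop:R}
We have $\|R\|^2\ll\LL^{2-\delta}$.
\end{prop}

\begin{prop}\label{prop:crude}
For each fixed $k\ge1$ we have $\|RP^{-k}\|^2\ll\LL^{18}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Take $k=36/\delta$. By H\"older's inequality and Propositions \ref{prop:R} and \ref{prop:crude},
\[
\|R/P\|^2\le\|R\|^{2-2/k}\,\|RP^{-k}\|^{2/k}\ll\LL^{2-\delta/2}.
\]
This is $o(\Delta)$, since $\log X\ll\log\LL$. Theorem \ref{thm:hybrid} and Proposition \ref{prop:main} now give $\|Z\|^2\sim\|\zeta_\K/P\|^2\sim\Delta$. Finally, $\log qT\sim\LL$.
\end{proof}

\subsection{Computing the main term}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Fix $z>0$ and let $\sigma=1+z/\LL$. For $p\nmid q$ we have $r(p)\in\{0,2\}$, so $r(p)^2=2r(p)$. Prime powers $p^j>X$ with $j\ge2$ contribute $o(1)$ to the logarithms of the Euler products below. Hence
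\[
\sum_n\frac{\alpha(n)^2}{n^\sigma}\sim\exp\Big(2\sum_{p>X}\frac{r(p)}{p^\sigma}\Big)\sim\Big(\frac{\zeta_\K(\sigma)}{P(\sigma)}\Big)^2\sim\frac\Delta{z^2},
\]
by $\zeta_\K(\sigma)\sim c_\K\LL/z$, the estimate $\log P(\sigma)=\log P(1)+O(\LL^{-1}\log^2X)$, and \eqref{eq:mertens}.

Thus the measure with mass $\alpha(n)^2/(n\Delta)$ at each point $(\log n)/\LL$ has Laplace transform tending to $z^{-2}=\int_0^\infty e^{-zx}x\,dx$ for every $z>0$. By the continuity theorem for Laplace transforms \cite[XIII.1, Theorem 2a]{feller}, the mass of $[0,x]$ tends to $x^2/2$ for every $x>0$. Since $\log(T/Y)\sim\LL$, monotonicity and \eqref{eq:MV} give
\[
\|G\|^2\sim\sum_{n\le T/Y}\frac{\alpha(n)^2}n\sim\frac\Delta2 .
\]

By Lemma \ref{lem:trunc},
\[
|H/P|^2=2|G|^2+2\Re\big(\overline\varkappa G^2P/\overline P\big)=(2+o(1))|G|^2+2\Re\big(\overline\varkappa G^2M_1/\overline P\big),
\]
and it remains to show that the last term has negligible mean. We have the absolutely convergent expansion
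\[
G^2M_1/\overline P=\sum_{m,n\le T/Y}\ \sum_{a\le Y}\ \sum_{b\ge1}\frac{\alpha(m)\alpha(n)\beta_1(a)\beta_{-1}(b)}{\sqrt{mnab}}\,\xi^{-it},\qquad\xi=\frac{mna}b\le\frac{T^2}Y .
\]
The phase of $(t\sqrt q/2\pi e)^{2it}\xi^{-it}$ has the increasing derivative $\log(qt^2/4\pi^2\xi)\ge1$. So \eqref{eq:kappa} and the first derivative test give $\int_T^{2T}\overline\varkappa\,\xi^{-it}dt\ll1$. By Lemma \ref{lem:trunc} the mean in question is
\[
\ll\frac{e^{O(\sqrt X)}}T\Big(\sum_{n\le T/Y}\frac{d(n)}{\sqrt n}\Big)^2\ll\frac{\LL^2e^{O(\sqrt X)}}Y=o(1).\qedhere
\]
\end{proof}

\subsection{Bounding the remainder}

\begin{proof}[Proof of Proposition \ref{prop:R}]
Let $D(s)=\sum_{n\le T}r(n)n^{-s}$. By \eqref{eq:afe},
\[
\|R\|\le2\|S-D\|+2\|D-PG\|+O(1).
\]
In the integral for $S$, move the terms $n\le T$ to the line $\Re z=-1/4$. The residue at $0$ is $D$. Applying \eqref{eq:Psi}, Minkowski's inequality and \eqref{eq:MV} to the two remaining integrals, and then \eqref{eq:r2}, we find
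\[
\|S-D\|^2\ll T^{-1/2}\sum_{n\le T}\frac{r(n)^2}{n^{1/2}}+T\sum_{n>T}\frac{r(n)^2}{n^2}\ll\LL .
\]

Since $r=\alpha*\beta_1$,
\[
D-PG=\sum_h\frac{\beta_1(h)}{h^s}\big(G_{T/h}-G_{T/Y}\big).
\]
For $x\le T$ we have $\|G_x\|\ll\LL$ by \eqref{eq:MV} and \eqref{eq:r2}. The terms with $h>Y$ therefore have total norm $O(1)$, by Lemma \ref{lem:trunc}. The terms with $h\le Y$ form a Dirichlet polynomial supported on $T/Y<n\le T$. Its coefficients lie between $0$ and $r(n)$, because $\alpha$ and $\beta_1$ are non-negative. Hence
\[
\|D-PG\|^2\ll1+\sum_{T/Y<n\le T}\frac{r(n)^2}n\ll\LL\log Y=\LL^{2-\delta}.\qedhere
\]
\end{proof}

\subsection{Bounding the weighted remainder}

Write $e(x)=e^{2\pi ix}$. Weil's estimate \cite[Corollary 11.12]{ik} states that the Kloosterman sum $\mathrm{Kl}(j,c;y)=\sum_{x\bmod y,\,(x,y)=1}e((jx+c\bar x)/y)$ has modulus at most $d(y)(j,c,y)^{1/2}y^{1/2}$. It implies that
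\begin{equation}\label{eq:weil}
\sum_{\substack{x\in\mathcal P\\(x,y)=1}}e\Big(\frac{c\bar x}y\Big)\ll|c|^{1/2}y^{1/2}d(y)\log2y
\end{equation}
for every integer $c\ne0$ and every arithmetic progression $\mathcal P\subset[0,4y]$. Indeed, on detecting the progression with additive characters, it suffices to bound
\[
\sum_{\substack{x\in\mathcal I\\(x,y)=1}}e\Big(\theta x+\frac{c\bar x}y\Big)=\frac1y\sum_{j\bmod y}\mathrm{Kl}(j,c;y)\sum_{x\in\mathcal I}e\big((\theta-j/y)x\big)
\]
for real $\theta$ and intervals $\mathcal I\subset[0,4y]$. The moduli of these geometric sums add up to $O(y\log2y)$.

Fix a Schwartz function $w\ge0$ with $w\ge1$ on $[1,2]$ and $w(0)=0$, such that $\omega(\tau)=\int w(t)e^{-i\tau t}dt$ is supported in $[-1,1]$. A suitable multiple of $t^2|\int\psi(\tau)e^{i\tau t}d\tau|^2$ will do, where $\psi\ge0$ is a smooth bump on $[-\frac12,\frac12]$. Since $\int\omega=2\pi w(0)=0$, comparing the sum with the integral gives
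\begin{equation}\label{eq:omega}
\Big|\sum_{\ell\ne0}\omega(\ell\theta)\Big|\le|\omega(0)|+\int|\omega'|\ll1\qquad\text{uniformly for }\theta>0 .
\end{equation}

\begin{lem}\label{lem:off}
Let $\eta>0$ be a sufficiently small absolute constant and let $1\le N_1,N_2\le T^{1/2+\eta}$. Let $W_1,W_2$ be smooth functions supported in $[\frac12,2]$ whose $j$th derivatives are $O(\LL^j)$ for $0\le j\le3$. Put
\[
A=\frac1{\sqrt{N_1}}\sum_mW_1\Big(\frac m{N_1}\Big)m^{-it},\qquad
B=\frac1{\sqrt{N_2}}\sum_a\chi(a)W_2\Big(\frac a{N_2}\Big)a^{-it}.
\]
Then for positive integers $h_1,h_2\le T^\eta$,
\[
\frac1T\int_{\mathbb R}w\Big(\frac tT\Big)|AB|^2\Big(\frac{h_1}{h_2}\Big)^{-it}dt\ll\frac1{\sqrt{h_1h_2}}\sum_{a,b\le2N_2}\frac{(h_1a,h_2b)}{ab}+T^{-1/5}.
\]
\end{lem}

\begin{proof}
We use $\lessapprox$ for an inequality that holds up to a factor $O(T^{C\eta})$ with $C$ absolute. Given $a$ and $b$, put $g=(h_1a,h_2b)$, $x=h_1a/g$ and $y=h_2b/g$. The left side equals
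\begin{equation}\label{eq:I}
\frac1{N_2}\sum_{a,b}\chi(ab)W_2\Big(\frac a{N_2}\Big)\overline{W_2}\Big(\frac b{N_2}\Big)J(x,y),
\end{equation}
where
\[
J(x,y)=\frac1{N_1}\sum_{m,n}W_1\Big(\frac m{N_1}\Big)\overline{W_1}\Big(\frac n{N_1}\Big)\,\omega\Big(T\log\frac{xm}{yn}\Big).
\]
Set $\ell=xm-yn$ and replace the summand of $J$ by $V_\ell(m/N_1)$, where
\[
V_\ell(v)=W_1(v)\,\overline{W_1}\Big(\frac{xv}y\Big)\,\omega\Big(\frac{T\ell}{xN_1v}\Big).
\]
Both expressions vanish unless $m\asymp N_1$ and $\ell\ll xm/T$, and then they differ by $O(\LL/T)$. In that case $|h_1am-h_2bn|\lessapprox1$, so by the divisor bound each pair $(a,m)$ goes with $\lessapprox1$ pairs $(b,n)$. The replacement therefore changes \eqref{eq:I} by $\lessapprox1/T$. Note that $V_\ell$ vanishes identically unless
\begin{equation}\label{eq:supp}
y/4\le x\le4y\quad\text{and}\quad|\ell|\le2xN_1/T .
\end{equation}

For fixed $\ell$, the variable $m$ runs over the class $\ell\bar x\bmod y$. When $\ell=0$ there are at most $2N_1/y$ non-zero terms, and they contribute $O(1/y)$ to $J$. When $\ell\ne0$ we use Poisson summation,
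\[
\frac1{N_1}\sum_{m\equiv\ell\bar x\,(y)}V_\ell\Big(\frac m{N_1}\Big)=\frac1y\sum_{j\in\mathbb Z}e\Big(\frac{j\ell\bar x}y\Big)\widehat V_\ell\Big(\frac{jN_1}y\Big),\qquad\widehat V_\ell(\xi)=\int V_\ell(v)e(-v\xi)\,dv .
\]
The terms with $j=0$ also contribute $O(1/y)$ in total, as we see by summing over $\ell\ne0$ under the integral and using \eqref{eq:omega}. By \eqref{eq:supp},
\[
\frac1{N_2y}\asymp\frac1{\sqrt{abxy}}=\frac{(h_1a,h_2b)}{ab\sqrt{h_1h_2}},
\]
so these two contributions give the first term of the lemma.

It remains to treat $j\ell\ne0$. We have $x,N_1\lessapprox T^{1/2}$, and now \eqref{eq:supp} forces $xN_1\ge T/2$. Hence $x$, $y$ and $N_1$ are all $T^{1/2+O(\eta)}$, and $|\ell|\lessapprox1$. Fix $j$, $\ell$, $b$ and $g\mid h_2b$, which fixes $y$. The sum over $a$ becomes a sum over $x\in[y/4,4y]$ with $(x,y)=1$ and $h_1\mid gx$. This divisibility condition and the value $\chi(a)=\chi(gx/h_1)$ depend only on $x\bmod qh_1$, so we split the sum into $qh_1\lessapprox1$ progressions. On each of them, $e(j\ell\bar x/y)$ carries the smooth weight
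\[
\varphi(x)=W_2\Big(\frac{gx}{h_1N_2}\Big)\widehat V_\ell\Big(\frac{jN_1}y\Big).
\]
Integrating by parts twice in $v$ gives $|\varphi(x)|+|x\varphi'(x)|\lessapprox(y/jN_1)^2\lessapprox j^{-2}$. By partial summation and \eqref{eq:weil}, the sum over $x$ is $\lessapprox|j|^{-3/2}y^{1/2}$. We multiply by $1/(N_2y)$ and sum over $j$, $\ell$, $g$ and $b\le2N_2$. The total is $\lessapprox T^{-1/4}$, which is $O(T^{-1/5})$ if $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crude}]
By Lemma \ref{lem:trunc},
\[
\|RP^{-k}\|\ll\|GM_{1-k}\|+\|\zeta_\K M_{-k}\| .
\]
Let $f=d*\beta_k$. This function is multiplicative, $f\le d_{2k+2}$, and $f(p)=2$ for $p>X$. Bounding the sum by its Euler product, we obtain
\begin{equation}\label{eq:f}
\sum_{n\le T}\frac{f(n)^2d(n)}n\ll\LL^8(\log X)^{O_k(1)}\ll\LL^9 .
\end{equation}
Here $k$ affects only the power of $\log X$, which is why the final exponent is independent of $k$. The polynomial $GM_{1-k}$ has length at most $T$ and coefficients bounded by $f$. So $\|GM_{1-k}\|^2\ll\LL^9$ by \eqref{eq:MV}.

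Now apply \eqref{eq:afe} to $F=\zeta$ and $F=L(\cdot,\chi)$. Insert a smooth partition of unity $\sum_N\Phi(n/N)=1$, where $N=1,2,4,\dots$ and $\Phi$ is supported in $[\frac12,2]$. By \eqref{eq:Psi}, moving the contour far to the right shows that the blocks with $N>T^{1/2+\eta}$ contribute $O(1/T)$. In the other blocks we take $z=1/\LL+i\tau$, and the range $|\tau|>\LL$ again contributes $O(1/T)$. Thus
\[
F(s)\ll\LL\sum_{N\le T^{1/2+\eta}}\int_{-\LL}^{\LL}\bigg|\frac1{\sqrt N}\sum_na_F(n)\Phi_\tau\Big(\frac nN\Big)n^{-it}\bigg|e^{-\tau^2/2}d\tau+\frac1T,
\]
where the weights $\Phi_\tau(v)=\Phi(v)v^{-1/2-1/\LL-i\tau}$ are admissible in Lemma \ref{lem:off}. Multiply the two bounds. Each is trivially $O(T^{1/2})$, and $|M_{-k}|\le T^{o(1)}$, so the terms $1/T$ are negligible. Minkowski's inequality gives
\[
\|\zeta_\K M_{-k}\|\ll1+\LL^4\sup\|ABM_{-k}\|,
\]
where the supremum is over $A$ and $B$ as in Lemma \ref{lem:off}.

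Majorise the indicator function of $[T,2T]$ by $w(t/T)$, expand $|M_{-k}|^2$, and apply Lemma \ref{lem:off}. The terms $T^{-1/5}$ contribute $o(1)$ by Lemma \ref{lem:trunc}. In the other terms put $m=h_1a$ and $n=h_2b$, both of which are at most $T$. Since $1*\beta_k\le f$ and $2f(m)f(n)\le f(m)^2+f(n)^2$,
\[
\|ABM_{-k}\|^2\ll1+\sum_{m,n\le T}f(m)f(n)\frac{(m,n)}{mn}\ll\sum_{m\le T}\frac{f(m)^2}m\sum_{n\le T}\frac{(m,n)}n .
\]
The inner sum is $O(d(m)\LL)$, so the whole is $O(\LL^{10})$ by \eqref{eq:f}. Hence $\|\zeta_\K M_{-k}\|^2\ll\LL^{18}$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bh} E. Bombieri, D. A. Hejhal, \textit{On the distribution of zeros of linear combinations of Euler products}, Duke Math. J. \textbf{80} (1995) 821--862.

\bibitem{bk} H. M. Bui, J. P. Keating, \textit{On the mean values of Dirichlet $L$-functions}, Proc. London Math. Soc. (3) \textbf{95} (2007) 273--298.

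\bibitem{cn} K. Chandrasekharan, R. Narasimhan, \textit{The approximate functional equation for a class of zeta-functions}, Math. Ann. \textbf{152} (1963) 30--64.

\bibitem{est} T. Estermann, \textit{\"Uber die Darstellungen einer Zahl als Differenz von zwei Produkten}, J. Reine Angew. Math. \textbf{164} (1931) 173--182.

\bibitem{feller} W. Feller, \textit{An Introduction to Probability Theory and its Applications}, vol. II, 2nd ed., Wiley, 1971.

\bibitem{ghk} S. M. Gonek, C. P. Hughes, J. P. Keating, \textit{A hybrid Euler--Hadamard product for the Riemann zeta function}, Duke Math. J. \textbf{136} (2007) 507--549.

\bibitem{heap} W. Heap, \textit{Moments of the Dedekind zeta function and other non-primitive $L$-functions}, arXiv:1303.6119.

\bibitem{twist} W. Heap, \textit{The twisted second moment of the Dedekind zeta function of a quadratic field}, arXiv:1211.2182.

\bibitem{split} W. Heap, \textit{On the splitting conjecture in the hybrid model for the Riemann zeta function}, arXiv:2102.02092.

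\bibitem{hrs} W. Heap, M. Radziwi\l\l, K. Soundararajan, \textit{Sharp upper bounds for fractional moments of the Riemann zeta function}, arXiv:1901.08423.

\bibitem{hy} C. P. Hughes, M. P. Young, \textit{The twisted fourth moment of the Riemann zeta function}, arXiv:0709.2345.

\bibitem{iw} H. Iwaniec, \textit{On mean values for Dirichlet's polynomials and the Riemann zeta-function}, J. London Math. Soc. (2) \textbf{22} (1980) 39--45.

\bibitem{ik} H. Iwaniec, E. Kowalski, \textit{Analytic Number Theory}, Amer. Math. Soc. Colloquium Publications \textbf{53}, 2004.

\bibitem{ks} J. P. Keating, N. C. Snaith, \textit{Random matrix theory and $\zeta(1/2+it)$}, Comm. Math. Phys. \textbf{214} (2000) 57--89.

\bibitem{mv} H. L. Montgomery, R. C. Vaughan, \textit{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974) 73--82.

\bibitem{mot} Y. Motohashi, \textit{A note on the mean value of the Dedekind zeta-function of the quadratic field}, Math. Ann. \textbf{188} (1970) 123--127.

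\bibitem{ram} K. Ramachandra, \textit{Application of a theorem of Montgomery and Vaughan to the zeta-function}, J. London Math. Soc. (2) \textbf{10} (1975) 482--486.

\bibitem{rosen} M. Rosen, \textit{A generalization of Mertens' theorem}, J. Ramanujan Math. Soc. \textbf{14} (1999) 1--19.

\bibitem{sahay} A. Sahay, \textit{Moments of the Hurwitz zeta function on the critical line}, arXiv:2103.13542.

\bibitem{sound} K. Soundararajan, \textit{The fourth moment of Dirichlet $L$-functions}, in Analytic Number Theory, Clay Math. Proc. \textbf{7} (2007) 239--246.

\bibitem{yia} M. Yiasemides, \textit{The hybrid Euler--Hadamard product formula for Dirichlet $L$-functions in $\mathbb{F}_q[T]$}, arXiv:2107.02037.

\end{thebibliography}
\end{document}
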